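\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjs}{Conjectures}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Xt}{{\rm X}(T)}
\newcommand{\Xp}{{\rm X}(T)_+}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}

\begin{document}

\title[Equations defining reductive groups]
{The equations defining a reductive group\\ from its big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Popov's theorem, conjectured by Flath and Towber, which presents the coordinate algebra of a connected reductive group $G$ as a quotient of $k[G/U^+]\otimes_k k[G/U^-]$. After one element is inverted, this tensor product becomes $k[G\times T]$, and the theorem can be read off. The proof works in every characteristic and shows that $\dim T$ relations suffice.
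\end{abstract}

\maketitle

\section{Introduction}

An algebraic group has many embeddings in affine or projective space, and one may ask for an embedding, and for equations, that are singled out by the group law. Mumford \cite{Mu66} treated this question for abelian varieties, and Popov \cite{Po15} for connected affine groups. As a variety, a connected affine group is the product of a reductive group and an affine space, so only the reductive case is at issue. This paper gives a short proof of Popov's main theorem.

Throughout, $k$ is an algebraically closed field of any characteristic and $G$ is a connected reductive group over $k$.

The whole argument is visible for ${\rm SL}_2$. Write a $2\times2$ matrix as
$\left[\begin{smallmatrix}x_1&x_2\\ x_3&x_4\end{smallmatrix}\right]$.
The algebra $k[{\rm SL}_2]$ is the quotient of $k[x_1,x_3]\otimes_k k[x_2,x_4]$ by the relation $s=1$, where $s=x_1x_4-x_2x_3$. Since $s$ is to become $1$, nothing is lost by inverting it first. This gives $k[{\rm GL}_2]$. Rescaling the first column identifies the variety ${\rm GL}_2$ with ${\rm SL}_2\times k^\times$, and $s$ with the coordinate on $k^\times$. The relation $s=1$ then simply removes the second factor.

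For general $G$, choose opposite Borel subgroups $B^\pm$ with unipotent radicals $U^\pm$, and put $T:=B^+\cap B^-$. The role of the two columns is taken by the algebras
\[
\cS^\pm:=\{f\in k[G]\mid f(gu)=f(g)\ \text{for all } g\in G,\ u\in U^\pm\},
\]
on which $G$ acts by left translations. Multiplication of functions defines a $G$-equivariant homomorphism
\[
\mu\colon \cA:=\cS^+\otimes_k\cS^-\to k[G].
\]

\begin{conjs}[Flath and Towber \cite{FT92}, for $k=\mathbb C$]\
\begin{enumerate}
\item[\rm(S)] $\mu(\cA)=k[G]$.
\item[\rm(K)] The $G$-invariant elements of $\ker\mu$ generate it as an ideal of $\cA$.
\end{enumerate}
\end{conjs}

Flath and Towber verified these statements for the complex classical groups by computing with minors. Popov \cite[Thms.\,3, 6, 10]{Po15} proved them for all $k$ and $G$. He also attached a canonical invariant $s_\lambda\in\cA$ to each dominant weight $\lambda$, and showed that the elements $s_\lambda-1$ generate $\ker\mu$ when $\lambda$ runs over generators of the monoid of dominant weights.

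Popov obtains (S) by showing that an orbit map is a closed embedding. For this he uses finite generation of $\cS^\pm$, deduced from \cite{RR85}, Zariski's Main Theorem, a separability argument, and his criterion for an orbit of a solvable group to be closed. He obtains (K) from geometric invariant theory and the \'etale slice theorem of \cite{BR85}. The generators come from a study of invariant pairings of Weyl modules. We know of no other proof of the full theorem. For (S) alone, in characteristic $0$, there is also a representation-theoretic argument, familiar from quantized function algebras \cite[9.2.2]{Jo95}.

None of these tools is used below. We need two textbook facts: the Bruhat decomposition, and the description of the weights whose induced modules are nonzero. From them we deduce that $\cA[1/s]\cong k[G\times T]$ for a suitable product $s$ of the $s_\lambda$. Under this isomorphism $\mu$ is restriction to $G\times\{e\}$, and $s_\lambda$ is the character $\lambda$ of $T$. Conjecture (S), the generators of $\ker\mu$, and Conjecture (K) then take a few lines each (Theorems \ref{sur}, \ref{gen}, \ref{ker}).

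The conclusion is somewhat stronger than that of \cite{Po15}: the dominant weights indexing the relations need only generate the character \emph{group} of $T$. It follows that the least number of generators of $\ker\mu$ is $\dim T$ (Corollary \ref{rank}). In Section \ref{inv} we recover the description of $(\ker\mu)^G$ given in \cite[Thms.\,7--9]{Po15} and check that our $s_\lambda$ are Popov's. Section \ref{pres} records the resulting presentation of $k[G]$, and Section \ref{ex} treats ${\rm SL}_n$ and ${\rm PGL}_n$.

The geometry behind the proof is known. The functions $\Delta_\lambda$ below are the principal generalized minors of \cite{FZ99}. The description of the big cell by their nonvanishing is standard; the argument we give for it also appears in \cite[proof of Lemma 3.2.10]{Wa17}. The normal form for a generic pair of points of $G/U^+$ is basic in the theory of decorated flags; see Goncharov and Shen \cite{GS19}, where pinnings are described as the generic pairs whose $T$-valued invariant is trivial. Ishibashi and Oya \cite[Thm.\,1]{IO26} express this normal form, for quantum groups, as an isomorphism of localized algebras, which is a close relative of Lemma \ref{loc}. Our contribution is the observation that such a localization proves Popov's theorem outright, with no need to study ${\rm Spec}\,\cA$ outside the set of generic pairs.

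\medskip

\noindent{\it Notation and conventions.}

\smallskip

The character group of $T$ is $\Xt$, written additively, and $t^\lambda$ is the value of $\lambda$ at $t$. The weights dominant with respect to $B^+$ form the monoid $\Xp$. We write $N$ for the normalizer of $T$ in $G$ and $w_0$ for the longest element of $N/T$, and we put $\lambda^*:=-w_0(\lambda)$. The letters $u$, $v$, $t$ denote elements of $U^+$, $U^-$, $T$ respectively.

Elements of $k[G]\otimes_k k[G]$ are viewed as functions on $G\times G$. The group $H:=U^+\times U^-$ acts on $G\times G$ by right translations. Since $\cA$ is the intersection of $\cS^+\otimes_k k[G]$ and $k[G]\otimes_k\cS^-$, we have
\begin{equation}\label{A}
\cA=k[G\times G]^H,\qquad \mu(f)(g)=f(g,g).
\end{equation}
The group $G$ acts on $\cA$ by left translations in both variables at once.

Statements of \cite{Po15} are numbered as in the arXiv version.

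\section{Proof of Conjecture (S)}\label{secS}

Under right translations by $T$, the algebras $\cS^+$ and $\cS^-$ are the direct sums of the $G$-submodules
\begin{align*}
\cS^+(\lambda)&:=\{f\in\cS^+\mid f(gt)=t^\lambda f(g)\ \text{for all } g,t\},\\
\cS^-(\lambda)&:=\{f\in\cS^-\mid f(gt)=t^{w_0(\lambda)} f(g)\ \text{for all } g,t\},
\end{align*}
where $\lambda\in\Xt$. The two facts on which we rely are the following.
\begin{enumerate}
\item[(B)] $G=U^-NU^+$, and $N/T$ acts faithfully on $\Xt$. Multiplication maps $U^-\times T\times U^+$ isomorphically onto a dense open subvariety $\Omega$ of $G$, the \emph{big cell}. See \cite[13.17, 14.12, 14.14]{Bo91}.
\item[(D)] $\cS^+(\lambda)\ne0$ if and only if $\lambda\in\Xp$. See \cite[II.2.6]{Ja87}.
\end{enumerate}

Any weight becomes dominant after adding a large multiple of the sum of the positive roots, so $\Xp$ generates the group $\Xt$. In this section and the next,
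\begin{equation}\label{choice}
\lambda_1,\dots,\lambda_m\ \text{are any dominant weights that generate the group }\Xt.
\end{equation}

\begin{theorem}\label{sur}
$\mu(\cA)=k[G]$.
\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma}\label{minor}
For each $\lambda\in\Xp$ there is a unique $\Delta_\lambda\in k[G]$ such that $\Delta_\lambda(vtu)=t^\lambda$ for all $v,t,u$. It satisfies
\begin{equation}\label{equiv}
\Delta_\lambda(vgu)=\Delta_\lambda(g),\qquad
\Delta_\lambda(tg)=\Delta_\lambda(gt)=t^\lambda\Delta_\lambda(g)\qquad(g\in G).
\end{equation}
Moreover, $\Omega=\{g\in G\mid \Delta_{\lambda_1}(g)\cdots\Delta_{\lambda_m}(g)\neq0\}$.
\end{lemma}

\begin{proof}
By (D), $\cS^+(\lambda)$ is a nonzero rational $G$-module, so it contains a nonzero function $f$ fixed by the unipotent group $U^-$. Then $f(vtu)=t^\lambda f(e)$. As $\Omega$ is dense, $f(e)\ne0$, and we take $\Delta_\lambda:=f/f(e)$. Density also gives uniqueness, and it gives \eqref{equiv}, which holds on $\Omega$ because $T$ normalizes $U^\pm$.

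No $\Delta_\lambda$ has a zero on $\Omega$. Conversely, let $g=vnu$ with $n\in N$, and suppose that $\Delta_{\lambda_i}(g)=\Delta_{\lambda_i}(n)\neq0$ for all $i$. Evaluating $\Delta_{\lambda_i}$ at $tn=n(n^{-1}tn)$ and using \eqref{equiv}, we get $t^{\lambda_i}=(n^{-1}tn)^{\lambda_i}$ for all $t$. By \eqref{choice}, $n$ acts trivially on $\Xt$. Hence $n\in T$ and $g\in\Omega$.
\end{proof}

For $\lambda\in\Xp$ define $s_\lambda\in k[G\times G]$ by
\begin{equation}\label{sl}
s_\lambda(g,h):=\Delta_\lambda(h^{-1}g).
\end{equation}
By \eqref{A} and \eqref{equiv}, we have $s_\lambda\in\cA^G$ and $\mu(s_\lambda)=1$. Put $s:=s_{\lambda_1}\cdots s_{\lambda_m}$, and consider the homomorphism
\[
\iota\colon\cA\to k[G\times T],\qquad \iota(f)(x,t):=f(xt,x).
\]
Directly from the definitions,
\begin{equation}\label{dict}
\iota(f)(x,e)=\mu(f)(x),\qquad \iota(s_\lambda)(x,t)=t^\lambda.
\end{equation}

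\begin{lemma}\label{loc}
The map $\iota$ extends to an isomorphism $\cA[1/s]\xrightarrow{\ \cong\ }k[G\times T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{minor}, the principal open subset of $G\times G$ defined by $s$ is
\[
Y:=\{(g,h)\mid h^{-1}g\in\Omega\}.
\]
Thus $k[Y]=k[G\times G][1/s]$. Since $s$ is $H$-invariant and $k[G\times G]$ is a domain, a fraction $f/s^q$ is $H$-invariant exactly when $f$ is. So $k[Y]^H=\cA[1/s]$.

On the other hand, the morphism
\[
G\times T\times U^+\times U^-\to Y,\qquad (x,t,u,v)\mapsto(xtu,\,xv),
\]
is an isomorphism. Its inverse is obtained by writing $h^{-1}g=v^{-1}tu$ and putting $x=hv^{-1}$, and this is a morphism by (B). In these coordinates $H$ acts only on the factor $U^+\times U^-$, by right translations. Hence setting $u=v=e$ identifies $k[Y]^H$ with $k[G\times T]$. On $\cA$ this identification is $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{sur}}]
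Let $\varphi\in k[G]$, and view it as a function on $G\times T$ independent of $t$. By Lemma \ref{loc}, $\iota(s)^q\varphi=\iota(f)$ for some $f\in\cA$ and $q\geqslant0$. Setting $t=e$ and using \eqref{dict}, we obtain $\varphi=\mu(f)$.
\end{proof}

\section{Proof of Conjecture (K)}\label{secK}

We find generators of $\ker\mu$ first, and the conjecture follows from their form.

\begin{theorem}\label{gen}
If $\lambda_1,\dots,\lambda_m\in\Xp$ generate the group $\Xt$, then
\[
\ker\mu=(s_{\lambda_1}-1,\dots,s_{\lambda_m}-1).
\]
In particular, this holds if they generate the monoid $\Xp$.
\end{theorem}

\begin{proof}
Let $\cI$ be the ideal on the right. Then $\cI\subseteq\ker\mu$, since $\mu(s_\lambda)=1$. By \eqref{dict}, the isomorphism of Lemma \ref{loc} carries $\cI\cA[1/s]$ to the ideal $\cJ$ of $k[G\times T]$ generated by the functions $t^{\lambda_i}-1$. As the $\lambda_i$ generate $\Xt$, every character of $T$ is congruent to $1$ modulo $\cJ$. The characters span $k[T]$, so
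\[
F(x,t)\equiv F(x,e)\pmod{\cJ}\qquad\text{for all }F\in k[G\times T].
\]
For $f\in\ker\mu$, this and \eqref{dict} give $\iota(f)\in\cJ$. Hence $s^qf\in\cI$ for some $q\geqslant 0$. But $s\equiv1\pmod{\cI}$, so $f\in\cI$.
\end{proof}

\begin{theorem}\label{ker}
$\ker\mu=\cA\cdot(\ker\mu)^G$.
\end{theorem}

\begin{proof}
The generators in Theorem \ref{gen} are $G$-invariant.
\end{proof}

\begin{corollary}\label{rank}
The least number of generators of the ideal $\ker\mu$ is $r:=\dim T$. It is attained by elements of the form $s_\lambda-1$.
\end{corollary}

\begin{proof}
We may assume $r>0$. Choose a primitive element $\rho\in\Xt$ that is positive on all simple coroots, and extend it to a basis of $\Xt$. Adding a large multiple of $\rho$ to the other basis vectors gives a basis of $r$ dominant weights, to which Theorem \ref{gen} applies. Conversely, $\iota$ sends any generators of $\ker\mu$ to generators of $\cJ$. The zero set $G\times\{e\}$ of $\cJ$ has codimension $r$, so there are at least $r$ of them.
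\end{proof}

\section{Structure of $(\ker\mu)^G$}\label{inv}

The map $\iota$ also determines the invariants. Part (ii) below shows that \eqref{sl} agrees with the definition of $s_\lambda$ in \cite[Cor.\,2]{Po15}.

\begin{theorem}\label{vect}\
\begin{enumerate}
\item[\rm(i)] The $s_\lambda$, $\lambda\in\Xp$, form a basis of $\cA^G$, and $s_\lambda s_\nu=s_{\lambda+\nu}$, $s_0=1$.
\item[\rm(ii)] For $\lambda,\nu\in\Xp$, the space $(\cS^+(\lambda)\otimes_k\cS^-(\nu))^G$ is zero unless $\nu=\lambda^*$. For $\nu=\lambda^*$ it is mapped by $\mu$ isomorphically onto $k$, and $s_\lambda$ is its only element with value $1$ at $(e,e)$.
\item[\rm(iii)] The $s_\lambda-1$, $\lambda\in\Xp\setminus\{0\}$, form a basis of $(\ker\mu)^G$. If $\nu_1,\dots,\nu_d$ generate the monoid $\Xp$, then $(\ker\mu)^G$ is spanned by the monomials of positive degree in $s_{\nu_1}-1,\dots,s_{\nu_d}-1$.
\end{enumerate}
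\end{theorem}

\begin{proof}
By (D), $\cA^G=\bigoplus_{\lambda\in\Xp}(\cS^+(\lambda)\otimes_k\cS^-)^G$. If $f$ lies in the summand indexed by $\lambda$, then
\[
\iota(f)(x,t)=f(xt,x)=f(t,e)=t^\lambda f(e,e).
\]
Since $\iota$ is injective, \eqref{dict} gives $f=f(e,e)s_\lambda$, and also $s_\lambda s_\nu=s_{\lambda+\nu}$ and $s_0=1$. By \eqref{equiv}, $s_\lambda$ has weight $\lambda$ in the first variable and weight $-\lambda=w_0(\lambda^*)$ in the second, so it lies in $\cS^+(\lambda)\otimes_k\cS^-(\lambda^*)$. This proves (i) and (ii).

The first claim of (iii) holds because $\mu(\sum c_\lambda s_\lambda)=\sum c_\lambda$. For the second, (i) shows that $\cA^G$ consists of the polynomials in the $s_{\nu_i}-1$, and $\mu$ sends such a polynomial to its constant term.
\end{proof}

\begin{remark}
Suppose there is a nondegenerate invariant pairing of $\cS^+(\lambda)$ with $\cS^-(\lambda^*)$, as there always is in characteristic $0$. For dual bases $\{f_i\}$ and $\{h_i\}$, the tensor $\sum f_i\otimes h_i$ is a nonzero invariant. By (ii) it equals $\varepsilon s_\lambda$ with $\varepsilon=\sum f_i(e)h_i(e)\neq0$, which is the formula of \cite[Cor.\,2]{Po15}.

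In positive characteristic such a pairing need not exist, although its existence is asserted there. For $G={\rm SL}_2$, ${\rm char}\,k=2$, and $\lambda$ twice the fundamental weight, both modules have dimension $3$, while $s_\lambda=x_1^2\otimes x_4^2+x_3^2\otimes x_2^2$ is a tensor of rank $2$. The theorems of \cite{Po15} are not affected, and formula \eqref{sl} is valid in all cases.
\end{remark}

\section{Presentation of $k[G]$}\label{pres}

By Theorems \ref{sur} and \ref{gen}, presentations of $\cS^+$ and $\cS^-$ give a presentation of $k[G]$. Like \cite{Po15}, we take the former from the literature on flag varieties. These results played no part in Sections \ref{secS}--\ref{inv}.

Let $G$ be semisimple, and suppose that the monoid $\Xp$ is freely generated by $\lambda_1,\dots,\lambda_r$; this holds, for instance, if $G$ is simply connected. Let $\cF^\pm$ be the symmetric algebra of $\bigoplus_i\cS^\pm(\lambda_i)$. The natural homomorphism $\cF^\pm\to\cS^\pm$ is surjective \cite{RR85}. Its kernel is generated by its component $Q^\pm$ of degree $2$ \cite{KR87}, the space of Pl\"ucker-type relations. The involution $\lambda\mapsto\lambda^*$ permutes the $\lambda_i$, so $s_{\lambda_i}\in\cS^+(\lambda_i)\otimes_k\cS^-(\lambda_i^*)$ may be viewed as a quadratic element of $\cF^+\otimes_k\cF^-$. We arrive at Popov's presentation.

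\begin{corollary}
Under these assumptions, $k[G]$ is the quotient of the polynomial algebra $\cF^+\otimes_k\cF^-$ by the ideal generated by $Q^+$, $Q^-$, and $s_{\lambda_1}-1,\dots,s_{\lambda_r}-1$.
\end{corollary}

\begin{proof}
The quotient by $Q^+$ and $Q^-$ is $\cA$. Now apply Theorems \ref{sur} and \ref{gen}.
\end{proof}

\section{An example}\label{ex}

Let $G={\rm SL}_n$, $n\geqslant2$, with $B^+$ upper triangular and $B^-$ lower triangular. For $1\leqslant d<n$, the fundamental weight $\varpi_d$ is the product of the first $d$ diagonal entries, and $\Delta_{\varpi_d}$ is the leading principal minor of order $d$. If $g_j$ and $h_j$ denote the columns of $g$ and $h$, then
\[
s_{\varpi_d}(g,h)=\det(g_1,\dots,g_d,h_{d+1},\dots,h_n),
\]
as one sees by multiplying this matrix by $h^{-1}$ on the left. Laplace expansion along the first $d$ columns writes $s_{\varpi_d}$ as an element of $\cS^+\otimes_k\cS^-$. The equations $s_{\varpi_d}=1$ are thus the relations found by Flath and Towber \cite{FT92}.

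For ${\rm PGL}_n$, the group $\Xt$ is the sublattice of index $n$ formed by the weights $\sum c_d\varpi_d$ for which $n$ divides $\sum dc_d$. The dominant weights with $\sum dc_d=n$ are indecomposable in $\Xp$. So this monoid needs at least $p(n)-1$ generators, where $p$ is the partition function, and \cite[Thm.\,10]{Po15} uses a relation for each generator. On the other hand, the $n-1$ dominant weights
\[
\lambda_d=\varpi_d+(n-d)\varpi_1,\qquad 1\leqslant d<n,
\]
lie in $\Xt$ and span a sublattice of index $n$ in the weight lattice, so they form a basis of $\Xt$. By Theorem \ref{gen}, the $n-1$ relations $s_{\lambda_d}=1$ already suffice.

\end{document}
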